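\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\FF}{\mathbb{F}_0}
\newcommand{\Fc}{\langle\mathbb{F}_0\rangle}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\fs}{f^\star}
\newcommand{\Ks}{K^\star}
\newcommand{\hs}{h^\star}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of Posterior Concentration\\ in Misspecified Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\fs$ be the density in a Bayesian model that is nearest, in Kullback--Leibler divergence, to the true density of an $i.i.d.$ sample. The main theorem of \citet{RSM} says that, under the usual support condition on the prior, a convex set whose divergence from the truth exceeds that of $\fs$ by a fixed amount has posterior probability tending to zero almost surely. We prove this from the strong law of large numbers and one telescoping sum. The proof uses no minimax theorem, Hellinger transform, test or information projection. It needs no moment condition on $f/\fs$, allows infinite divergences, and gives the best possible exponential rate. We also recover three consistency theorems for a general metric, and show by examples what the convexity and moment assumptions are needed for.
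\end{abstract}

\section{Introduction}

Suppose that $Y_1,Y_2,\dots$ are independent with common density $f_0$, and are analyzed with a prior $\Pi$ on a family $\FF$ that need not contain $f_0$. Since the work of \citet{Berk}, one expects the posterior to gather near the member $\fs$ of $\FF$ that minimizes the Kullback--Leibler divergence $K(f_0,\cdot)$. For infinite-dimensional families, \citet{KV} established results of this kind by constructing tests; see also \citet{KZ}. \citet{Lian} and \citet{MH} replaced tests by the predictive-density method of \citet{Walker}. They assume that $\E_0(f/\fs)^\alpha$ stays below one on a convex set for a single exponent $\alpha$.

Theorem~1 of \citet{RSM} asks only for a gap in divergence. It states that if the prior charges every Kullback--Leibler neighborhood of $\fs$, and $A$ is closed under mixtures, then
\[
\inf_{f\in A}K(f_0,f)>K(f_0,\fs)
\quad\Longrightarrow\quad
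\Pi(A\mid Y_1,\dots,Y_n)\to0\quad\text{almost surely.}
\]
Their argument for the numerator of the posterior has three steps.
\begin{itemize}
\item The divergence is written as a monotone limit of the functions $\{1-\E_0(f/\fs)^\alpha\}/\alpha$, by a lemma of \citet{KV}.
\item Convexity and semicontinuity of these functions are checked, and the minimax theorem of \citet{Sion} is invoked to obtain one $\alpha>0$ that serves all of $A$.
\item The resulting bound is carried to $n$ observations by induction, and Markov's inequality and the Borel--Cantelli lemma are applied.
\end{itemize}
The difficulty lies in the second step. In fact that step needs more than the minimax theorem supplies, as we explain in Appendix~\ref{app:ex}.

Another route goes through the reverse information projection. If $\inf_AK(f_0,\cdot)$ is finite, \citet{Li} constructs a sub-probability density $g$ whose divergence equals this infimum and which satisfies $\E_0(f/g)\le1$ on $A$. A supermartingale argument then controls the numerator. Here the work lies in constructing $g$. Extensions to infinite divergence are due to \citet{LGH} and \citet{LRR}. The latter use Koml\'os-type compactness and obtain the infimum over an enlargement of $A$, which would still have to be compared with the infimum over $A$.

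We work with the logarithm of the numerator directly. As in \citet{Walker}, it is a sum of logarithms of predictive likelihood ratios. Walker applies the martingale strong law to this sum under a condition on the variances. We add a small constant $t$ to each ratio, which can only increase the sum and makes the variances bounded. It remains to see that adding $t$ changes the expected logarithm very little, in the sense that its supremum over $A$ is continuous at $t=0$. This is Lemma~\ref{lem}, the new ingredient, and it is proved by writing down one countable mixture.

Section~\ref{sec:main} fixes notation and contains the whole proof. The rest of the note is supplementary. Section~\ref{sec:metric} treats consistency in a general metric, Appendix~\ref{app:equiv} compares three separation conditions, and Appendix~\ref{app:ex} gives two examples.

\section{Notations and the main result}\label{sec:main}

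\subsection{Notations}

Densities are taken with respect to a $\sigma$-finite measure $\mu$, and $(f,y)\mapsto f(y)$ is jointly measurable. We write $\Prob_0$ and $\E_0$ for probability and expectation under $f_0$, and $Y_{1:n}=(Y_1,\dots,Y_n)$. Following \citet{RSM}, we call a set $A$ of densities \emph{convex} if it contains $\int f\,\nu(df)$ for every probability measure $\nu$ on $A$. In particular, a convex set is closed under countable mixtures. The smallest convex set containing $\FF$ is $\Fc$, and $\Pi(A)$ means $\Pi(A\cap\FF)$. Sets to which $\Pi$ is applied are assumed measurable. Put
\[
K(f_0,f)=\E_0\log\frac{f_0}{f},\qquad
\Ks(f_0,f)=K(f_0,f)-K(f_0,\fs),\qquad
\hs_\alpha(f_0,f)=\E_0\Bigl(\frac f{\fs}\Bigr)^{\alpha},
\]
with $\hs_0=1$. Here $K(f_0,\fs)<\infty$, as the definition of $\Ks$ requires. Finally, let
\[
R_n(f)=\prod_{i=1}^n\frac{f(Y_i)}{f_0(Y_i)},\qquad
Z_n(A)=\int_AR_n(f)\,\Pi(df),\qquad\text{so that}\qquad
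\Pi(A\mid Y_{1:n})=\frac{Z_n(A)}{Z_n(\FF)}.
\]
We divide by $f_0$ rather than $\fs$ because $\E_0(f/f_0)\le1$ for every density $f$. In particular, $Z_n(A)$ is finite almost surely.

\subsection{Preliminary results}

\begin{assumption}\label{as:1}
$\Pi\{f:\Ks(f_0,f)<\eps\}>0$ for every $\eps>0$.
\end{assumption}

The bound on the denominator is classical \citep{Schwartz,GV}. We include its proof for completeness.

\begin{proposition}\label{prop:den}
Under Assumption~\ref{as:1}, $\liminf_n n^{-1}\log Z_n(\FF)\ge-K(f_0,\fs)$ $\Prob_0$-a.s.
\end{proposition}

\begin{proof}
Let $B=\{f:\Ks(f_0,f)<\eps\}$. By Jensen's inequality,
\[
\log Z_n(\FF)\ge\log\Pi(B)+\sum_{i=1}^n\int\log\frac{f(Y_i)}{f_0(Y_i)}\,\Pi(df\mid B).
\]
Since $\E_0\log^+(f/f_0)\le1$, Fubini's theorem shows that the $i.i.d.$ summands are integrable, with mean at least $-K(f_0,\fs)-\eps$. Apply the strong law of large numbers and let $\eps\downarrow0$.
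\end{proof}

The numerator rests on the following lemma.

\begin{lemma}\label{lem}
Let $\mathcal U$ be a nonempty set of nonnegative random variables with bounded means, closed under countable convex combinations. For $t\ge0$ put $c(t)=\sup_{u\in\mathcal U}\E\log(t+u)$. Then $c(t)\downarrow c(0)\in[-\infty,\infty)$ as $t\downarrow0$.
\end{lemma}

\begin{proof}
The function $c$ is nondecreasing, and $\E\log(t+u)$ is finite for $t>0$. Let $c_+=\inf_{t>0}c(t)$. We must show that $c(0)\ge c_+$, and may assume that $c_+>-\infty$.

Fix $\eta\in(0,1)$ and let $w_k=(1-\eta)\eta^k$ for $k\ge0$. Choose first $t_1>t_2>\cdots$ tending to $0$, and then $u_0,u_1,\ldots\in\mathcal U$, such that
\[
c(t_k/w_k)\le c_++w_k\quad(k\ge1),\qquad
\E\log(t_{k+1}/w_k+u_k)\ge c_+-\eta w_k\quad(k\ge0).
\]
Let $v=\sum_{k\ge0}w_ku_k\in\mathcal U$. Since $v\ge w_0u_0$,
\begin{equation}\label{eq:start}
\E\log(t_1+v)\ge\log(1-\eta)+c_+-\eta w_0 .
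\end{equation}
For $k\ge1$, we have $v\ge w_ku_k$, and $(t_k+x)/(t_{k+1}+x)$ decreases in $x\geq0$. Hence
\begin{equation}\label{eq:step}
\E\log\frac{t_k+v}{t_{k+1}+v}
\le\E\log\frac{t_k/w_k+u_k}{t_{k+1}/w_k+u_k}
\le w_k+\eta w_k .
\end{equation}
Subtract the inequalities \eqref{eq:step}, for all $k\ge1$, from \eqref{eq:start}. The left side telescopes to $\E\log v$ by monotone convergence. As $\sum_{k\ge1}w_k=\eta$ and $\sum_{k\ge0}w_k=1$, we get
\[
c(0)\ge\E\log v\ge c_++\log(1-\eta)-2\eta .
\]
Now let $\eta\downarrow0$.
\end{proof}

\begin{proposition}\label{prop:num}
If $A\subset\Fc$ is convex, then $\limsup_n n^{-1}\log Z_n(A)\le-\inf_{f\in A}K(f_0,f)$ $\Prob_0$-a.s.
\end{proposition}

\begin{proof}
We may assume that $\Pi(A)>0$. Let
\[
q_n(y)=\frac1{Z_{n-1}(A)}\int_Af(y)\,R_{n-1}(f)\,\Pi(df)
\]
be the predictive density given $A$ and $Y_{1:n-1}$; if $Z_{n-1}(A)=0$, let $q_n$ be a fixed member of $A$. Then $q_n\in A$ by convexity, and
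\begin{equation}\label{eq:pred}
Z_n(A)=\Pi(A)\prod_{i=1}^n\frac{q_i(Y_i)}{f_0(Y_i)} .
\end{equation}
Define $c(t)$ as in Lemma~\ref{lem}, with $\mathcal U=\{f/f_0:f\in A\}$ under $\Prob_0$. Fix $t\in(0,1)$ and put $X_i=\log\{t+q_i(Y_i)/f_0(Y_i)\}$. Then
\[
\log Z_n(A)\le\sum_{i=1}^nX_i
\qquad\text{and}\qquad
m_i:=\E_0(X_i\mid Y_{1:i-1})\le c(t).
\]
Also $X_i\ge\log t$ and $\E_0e^{X_i}\le2$, so $\E_0X_i^2\le(\log t)^2+4$. Thus $\sum_i(X_i-m_i)/i$ is an $L_2$-bounded martingale and converges almost surely. By Kronecker's lemma, $n^{-1}\sum_{i\le n}(X_i-m_i)\to0$. Therefore
\[
\limsup_n n^{-1}\log Z_n(A)\le c(t)\qquad\Prob_0\text{-a.s.}
\]
Let $t\downarrow0$ along a sequence. By Lemma~\ref{lem}, $c(t)\to c(0)=-\inf_{f\in A}K(f_0,f)$.
\end{proof}

\subsection{The main theorem}

\citet{RSM} state their theorem for a convex set $A$ satisfying any one of the following conditions.
\begin{enumerate}
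\item[(i)] $\inf_{f\in A}\Ks(f_0,f)>0$.
\item[(ii)] $\sup_{f\in A}\inf_{0\le\alpha\le1}\hs_\alpha(f_0,f)<1$.
\item[(iii)] $\sup_{f\in A}\hs_{\alpha_0}(f_0,f)<1$ for some $\alpha_0\in(0,1)$.
\end{enumerate}
Clearly (iii) implies (ii). If $\hs_\alpha(f_0,f)<e^{-\delta}<1$, then $\alpha>0$, and Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\Ks(f_0,f)\ge-\alpha^{-1}\log\hs_\alpha(f_0,f)>\delta .
\end{equation}
So (ii) implies (i).

\begin{theorem}\label{thm:main}
Let Assumption~\ref{as:1} hold and let $A\subset\Fc$ be convex. Then
\[
\limsup_{n\to\infty}\frac1n\log\Pi(A\mid Y_{1:n})\le-\inf_{f\in A}\Ks(f_0,f)\qquad\Prob_0\text{-a.s.}
\]
In particular, each of \textup{(i)}, \textup{(ii)} and \textup{(iii)} implies that $\Pi(A\mid Y_{1:n})\to0$ $\Prob_0$-a.s.
\end{theorem}

\begin{proof}
Subtract the bound of Proposition~\ref{prop:den} from that of Proposition~\ref{prop:num}.
\end{proof}

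\begin{remark}
The standing assumptions of \citet{RSM} that $\E_0(f/\fs)<\infty$ on $\FF$ and $\int(f_0/\fs)\,d\mu<\infty$ were not used. The exponent cannot be improved: by the strong law, equality holds when $\FF=\{\fs,f\}$, both points have positive prior mass, and $A=\{f\}$.
\end{remark}

\begin{remark}
The factorization \eqref{eq:pred} and the use of the martingale strong law are taken from \citet{Walker}. We know of no earlier statement of Lemma~\ref{lem}. Forming a countable convex combination of near-optimizers is an old device, used for instance in the proof of the inequality of \citet{Simons}.
\end{remark}

\section{Consistency with a general metric}\label{sec:metric}

We now recover Theorems~2, 3 and~4 of \citet{RSM}, again without a minimax theorem. Let $d$ be a metric on $\Fc$ whose balls are convex, and write $D_\rho=\{f\in\Fc:d(f,\fs)\ge\rho\}$. We keep their numbering for the assumptions.

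\medskip\noindent\textbf{Assumption 2a.} For each $\rho>0$ there is $\delta(\rho)>0$ such that $\Ks(f_0,f)\ge\delta(\rho)$ on $D_\rho$.

\medskip\noindent\textbf{Assumption 2b.} For each $\rho>0$ there is $\delta(\rho)>0$ such that $\inf_{0\le\alpha\le1}\hs_\alpha(f_0,f)\le e^{-\delta(\rho)}$ on $D_\rho$.

\medskip\noindent\textbf{Assumption 3.} $\FF\subset V_n\cup W_n$, where $\Pi(W_n)<e^{-n\Delta}$ for some $\Delta>0$, and, for each fixed radius, the number of balls needed to cover $V_n$ is bounded by a polynomial in $n$.

\medskip\noindent
Their version of Assumption~3 has the stronger requirement $\Delta>2K(f_0,\fs)$.

\begin{theorem}\label{thm:metric}
Let Assumption~\ref{as:1} hold and let $\eps>0$. Then $\Pi(D_\eps\mid Y_{1:n})\to0$ $\Prob_0$-a.s.\ in each of the following cases.
\begin{enumerate}
\item[(a)] Assumption~2a holds and $\FF$ is compact.
\item[(b)] Assumptions~2b and~3 hold.
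\item[(c)] Assumption~2b holds with $\delta(\rho)=\rho^2$, and there is $N<\infty$ such that each shell $\FF\cap D_{j\eps}\setminus D_{(j+1)\eps}$, $j\ge1$, is covered by $N$ balls of radius $j\eps/3$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (a), cover $\FF\cap D_\eps$ by finitely many balls of radius $\eps/3$ centered in it. Each lies in $D_{\eps/2}$ and so satisfies (i). Apply Theorem~\ref{thm:main}.

In cases (b) and (c), we show that the single exponent $\alpha=1/2$ suffices. By Assumption~2b and \eqref{eq:jensen}, $\Ks\ge0$ on all of $\Fc$. Applied to $(1-s)\fs+sf$, this gives
\[
\E_0\bigl[s^{-1}\log\{1+s(f/\fs-1)\}\bigr]\le0,\qquad 0<s\le1/2 .
\]
The integrand is at least $-2\log2$ and increases to $f/\fs-1$ as $s\downarrow0$. Hence $\E_0(f/\fs)\le1$ on $\Fc$, as in Lemma~2.3 of \citet{KV}. By the Cauchy--Schwarz and Jensen inequalities, $(\hs_{1/2})^2\le\hs_\alpha\hs_{1-\alpha}\le\hs_\alpha$ for all $\alpha\in[0,1]$. So $\hs_{1/2}\le e^{-\delta(\rho)/2}$ on $D_\rho$.

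Let $Z_n^\star(B)=Z_n(B)/R_n(\fs)$. For a ball $B\subset D_\rho$, successive conditioning in \eqref{eq:pred} yields the familiar bound \citep{Walker,Lian}
\[
\E_0\,Z_n^\star(B)^{1/2}\le e^{-n\delta(\rho)/2}.
\]
We sum this over a cover, using subadditivity of the square root. In case (b), cover $V_n$ by $J_n$ balls of radius $\eps/4$, with $J_n$ polynomially bounded. Those that meet $D_\eps$ lie in $D_{\eps/2}$, and $\E_0Z_n^\star(W_n)\le\Pi(W_n)$. Thus
\[
\E_0\,Z_n^\star(D_\eps)^{1/2}\le J_ne^{-n\delta(\eps/2)/2}+e^{-n\Delta/2}.
\]
In case (c), a ball of radius $j\eps/3$ that meets the $j$th shell lies in $D_{j\eps/3}$. Thus
\[
\E_0\,Z_n^\star(D_\eps)^{1/2}\le N\sum_{j\ge1}e^{-nj^2\eps^2/18}.
\]
In both cases $\sum_ne^{n\gamma}Z_n^\star(D_\eps)^{1/2}$ has finite mean for some $\gamma>0$, so $Z_n^\star(D_\eps)=o(e^{-2n\gamma})$ almost surely. On the other hand, $\liminf_n n^{-1}\log Z_n^\star(\FF)\ge0$ by Proposition~\ref{prop:den} and the strong law for $\log R_n(\fs)$. Taking the ratio completes the proof.
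\end{proof}

\appendix

\section{Equivalence of the separation conditions}\label{app:equiv}

\citet{RSM} also assert that (i), (ii) and (iii) are equivalent for convex sets. Our proof of Theorem~\ref{thm:main} does not need this. The equivalence follows from Lemma~\ref{lem} when their moment assumption holds on $A$, as it does for every convex $A\subset\FF$. Example~\ref{ex:moment} shows that it can fail otherwise.

\begin{proposition}\label{prop:equiv}
If $A$ is convex and $\E_0(f/\fs)<\infty$ for each $f\in A$, then \textup{(i)}, \textup{(ii)} and \textup{(iii)} are equivalent.
\end{proposition}

\begin{proof}
Only the implication from (i) to (iii) remains. The number $M=\sup_{f\in A}\E_0(f/\fs)$ is finite. Otherwise we could pick $f_k\in A$ with $\E_0(f_k/\fs)\ge2^k$, and $\sum_{k\ge1}2^{-k}f_k$ would violate the hypothesis. So Lemma~\ref{lem} applies to $\{f/\fs:f\in A\}$. By (i), there are $t\in(0,1)$ and $\eps>0$ such that $X=\log(t+f/\fs)$ has $\E_0X\le-\eps$ for all $f\in A$. For $0<\alpha\le1/2$, Taylor's formula gives
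\[
e^{\alpha X}\le1+\alpha X+\tfrac12\alpha^2X^2e^{X^+/2}
\le1+\alpha X+\tfrac12\alpha^2\{(\log t)^2+8e^X\}.
\]
Hence $\sup_{f\in A}\hs_\alpha(f_0,f)\le1-\alpha\eps+\frac12\alpha^2\{(\log t)^2+8(1+M)\}$, which is less than one for small $\alpha$.
\end{proof}

\section{Illustrating the role of the assumptions}\label{app:ex}

\begin{example}\label{ex:finite}
Theorem~\ref{thm:main} is false for sets that are closed only under finite mixtures. A similar contrast between finite and countable mixtures appears in Appendix~C of \citet{LGH}.

Let $f_0$, $\fs$ and $f_k$, $k\ge1$, be the uniform densities on $(0,1)$, $(0,3)$ and $(0,1-4^{-k})$, respectively. Let $\FF=\{\fs,f_1,f_2,\dots\}$, with $\Pi\{\fs\}=1/2$ and $\Pi\{f_k\}=2^{-k-1}$. Let $A$ consist of the finite mixtures of the $f_k$. Then Assumption~\ref{as:1} holds and $K(f_0,\cdot)=\infty$ on $A$, so (i) holds. By the Borel--Cantelli lemma, almost surely $\max_{i\le n}Y_i<1-4^{-n}$ for all large $n$. For such $n$ we have $Z_n(A)\ge2^{-n-1}$, while $Z_n(\{\fs\})=3^{-n}/2$. Hence $\Pi(A\mid Y_{1:n})\to1$.

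This does not contradict the theorem of \citet{RSM}, since $A$ is not convex in their sense. It does locate a missing step in their passage from (i) to (iii), which uses only finite mixtures. They apply the minimax theorem to $g(\alpha,f)=\{1-\hs_\alpha(f_0,f)\}/\alpha$ on $0\le\alpha\le1$, with $g(0,f)=\Ks(f_0,f)$. Since $g$ decreases in $\alpha$, the suprema over $\alpha$ are attained at $\alpha=0$. To obtain a positive $\alpha$, one needs $\inf_{f\in A}g(\alpha,f)$ to be continuous at $0$. In the present example $\hs_\alpha(f_0,f_k)\to3^\alpha$ as $k\to\infty$, so this infimum is $+\infty$ at $\alpha=0$ and negative for every $\alpha>0$. Countable mixtures must therefore be used at this point, as they are in Lemma~\ref{lem}.
\end{example}

\begin{example}\label{ex:moment}
A convex subset of $\Fc$ can satisfy (i) but neither (ii) nor (iii), even under the standing assumptions of \citet{RSM}.

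On $\{1,2,\dots\}$, let $f_0$ and $\fs$ give the point $y$ probabilities proportional to $y^{-3}$ and $2^{-y}$, respectively. Take $\mu\{y\}=4^{-y}$, so that $\int(f_0/\fs)\,d\mu<\infty$. Let $\FF$ consist of $\fs$ and the point masses at $2,3,\dots$, and let $A$ be the set of all distributions on $\{2,3,\dots\}$. Then $K(f_0,\fs)<\infty$, and $\E_0(f/\fs)<\infty$ on $\FF$. Every member of $A$ vanishes at $1$, so $K(f_0,\cdot)=\infty$ on $A$ and (i) holds. However, the member of $A$ with probabilities proportional to $y^{-2}$ has $\hs_\alpha=\infty$ for all $\alpha>0$. Thus (ii) and (iii) fail, while Theorem~\ref{thm:main} still applies to every prior that charges $\fs$.
\end{example}

\end{document}
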